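# Intrinsic Taylor formulas without mixed derivatives for weighted Hörmander systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The intrinsic Taylor formula of Pagliarani, Pascucci and Pignotti holds on homogeneous Kolmogorov groups, under hypotheses on all mixed derivatives along the drift and diffusion fields. We show that one-dimensional regularity along each field separately already implies a Taylor formula. This holds for every smooth Hörmander system, with arbitrary positive real weights, at every order and in every $L^p$, $1\le p\le\infty$. The remainder has the optimal size except at a discrete set of orders, where a logarithm can appear. We give a necessary and sufficient condition for its absence. For Kolmogorov operators we determine exactly the orders at which it occurs.

## 1. Introduction

On $\mathbb R\times\mathbb R^d$ consider the fields $\partial_{x_1},\dots,\partial_{x_{d_0}}$, of weight 1, and $Y=\partial_t+\langle Bx,\nabla_x\rangle$, of weight 2. Assume that Hörmander's condition holds and that the associated Lie group is homogeneous. For $n\ge0$, $0<\alpha\le1$, $z=(t,x)$ and $\zeta=(t_0,x_0)$, Pagliarani, Pascucci and Pignotti [12] proved

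$$
\Big|u(z)-\sum_{2l+|\beta|_B\le n}\frac{Y^l\partial_x^\beta u(\zeta)}{l!\,\beta!}(t-t_0)^l\big(x-e^{(t-t_0)B}x_0\big)^\beta\Big|\le C\|u\|_{C_B^{n,\alpha}}\|\zeta^{-1}\circ z\|_B^{n+\alpha}.\tag{1}
$$

The definition of $C_B^{n,\alpha}$ requires every iterated derivative along these fields of weight at most $n$ to exist. It imposes Hölder conditions on those of weights $n-1$ and $n$.

### Best previous results

Formula (1) was extended to non-homogeneous $B$ by Pagliarani and Pignotti [13], to kinetic operators with an arbitrary weight for $Y$ by Manfredini, Pagliarani and Polidoro [10], and to $L^p$ by Pascucci and Pesce [14]. These results use a linear drift and assume the mixed derivatives. The Taylor formulas on general homogeneous groups [3, 6] also assume mixed derivatives.

Regularity along each field separately was known to suffice in the following settings:

- for coordinate fields, by the classical theory of anisotropic spaces [2];
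- on stratified groups, with equal weights and in the supremum norm, by Krantz [9];
- for general Hörmander systems, with regularity of order at most one along each field, by Hörmander [7, §4] (see also [11]).

For commensurable weights there is also a theory of Besov spaces related to hypoelliptic operators such as $\sum_i(X_i^{n_i})^*X_i^{n_i}$, in which pure powers of the fields control regularity. See Street [16] and, on Lie groups, Calzi [4] and the references there. We are not aware of a Taylor formula under separate regularity in that theory. Such operators are not available for incommensurable weights.

### What is new

1. **Weaker hypotheses.** For $\alpha<1$, the local form of (1) holds for every continuous $u$ that is $C^{n+\alpha}$ in each of $x_1,\dots,x_{d_0}$ separately and $C^{(n+\alpha)/2}$ along $Y$, locally uniformly. The existence and regularity of mixed derivatives become conclusions.
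2. **General geometry.** The result holds for all smooth Hörmander systems, all positive real weights, all $p\in[1,\infty]$ and general moduli of smoothness (Theorem 1). In particular, the drift may be nonlinear.
3. **Necessary and sufficient conditions.** At every order we characterize the functions that satisfy the Taylor formula, locally in general and globally on homogeneous groups (Theorems 2 and 3).
4. **The exact endpoint.** For $\alpha=1$, separate regularity implies the local form of (1) if and only if $n=0$ or $n=d_0=1$. In all other cases exactly one logarithm is lost (Theorem 4).

We do not track the dependence of constants on the order.

The proof writes a difference of two mollifiers as a sum of pure $k$-th derivatives, as in the Euclidean integral representations of [2]. We do this on a free nilpotent group and transfer it to the given fields, following an idea of Rothschild and Stein [15]. We take the step of the group much larger than Hörmander's condition requires, which makes all transfer errors negligible at once.

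## 2. Results

Let $X_1,\dots,X_m$ be smooth real vector fields on an open set $\Omega\subset\mathbb R^N$ which, together with their iterated brackets, span $\mathbb R^N$ at every point. Fix real weights $w_1,\dots,w_m>0$, with minimum $w_-$ and maximum $w_+$. For a possibly empty word $I=(i_1,\dots,i_\ell)$ put
$$X_I=X_{i_1}\cdots X_{i_\ell},\qquad w(I)=w_{i_1}+\dots+w_{i_\ell},\qquad |I|=\ell .$$
The set $\Sigma$ of all $w(I)$ is locally finite and closed under addition. Let $\mathcal D_\mu$ consist of the operators $\sum_{w(I)\le\mu}c_IX_I$ with $c_I\in C^\infty(\Omega)$. Then $\mathcal D_\mu\mathcal D_{\mu'}\subset\mathcal D_{\mu+\mu'}$.

Fix $p\in[1,\infty]$ and write $\|\cdot\|_V$ for the norm of $L^p(V)$. *For $p=\infty$, $L^p$ means bounded continuous functions.* Put $\Delta_{hZ}f=f\circ e^{hZ}-f$. The notation $\|\Delta^l_{hZ}f\|_U^\circ$ means the $L^p$ norm over those points whose $Z$-trajectory stays in $U$ up to time $lh$.

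Fix an open set $U\Subset\Omega$ and an integer $k\ge1$. The **separate modulus of smoothness** of $u\in L^p(U)$ is
$$\omega(r)=\max_{1\le i\le m}\ \sup_{|h|\le r^{w_i}}\|\Delta^k_{hX_i}u\|_U^\circ .$$

### The Taylor remainder

An **admissible list** consists of vector fields $Z_1,\dots,Z_q$ and weights $v_j\in\Sigma\setminus\{0\}$ with $Z_j\in\mathcal D_{v_j}$. For example, the $Z_j$ may be any iterated brackets of the $X_i$, with repetitions allowed. Define $Z_J$ and $v(J)$ for words $J$ as above.

For $a\in L^1([0,1];\mathbb R^q)$, let $\Phi_a^t$ be the flow of $\dot\gamma=\sum_j a_j(t)Z_j(\gamma)$. Put
$$|a|=\max_j\|a_j\|_{L^1}^{1/v_j},\qquad c_J(a)=\int_{0<t_1<\dots<t_\ell<1}a_{j_1}(t_1)\cdots a_{j_\ell}(t_\ell)\,dt,$$
with $c_\emptyset=1$. The remainder of order $s$ in the Chen–Fliess expansion [5] is
$$\mathcal R_a^su=u\circ\Phi_a^1-\sum_{v(J)<s}c_J(a)\,Z_Ju .$$

Constant controls $a$ give the symmetrized Taylor polynomial of [3]. The control that follows $Z_1,\dots,Z_q$ in turn, for times $t_1,\dots,t_q$, has $|a|=\max_j|t_j|^{1/v_j}$ and gives the ordered polynomial used in (1):
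$$\mathcal R_a^su(x)=u\big(e^{t_qZ_q}\cdots e^{t_1Z_1}x\big)-\sum_{\beta\cdot v<s}\frac{t^\beta}{\beta!}\,Z_1^{\beta_1}\cdots Z_q^{\beta_q}u(x).\tag{2}$$

Below, $V\Subset U$ is any open set and the admissible list is arbitrary. Constants, and the meaning of "small", may depend on the sets, operators, weights and exponents involved. They do not depend on $u$, $a$, $h$ or $r$, except in Theorem 4.

**Theorem 1.** *Let $\sigma<\tau$ be consecutive elements of $\Sigma$, and suppose $\int_0^1\omega(\rho)\rho^{-\sigma-1}d\rho<\infty$. Then $Du\in L^p(V)$ for all $D\in\mathcal D_\sigma$. If $p=\infty$, the functions $Z_Ju$ with $v(J)\le\sigma$ are classical iterated Lie derivatives. For small $r=|a|$,*
$$\|\mathcal R_a^\tau u\|_V\le C\int_0^1\min\Big\{\Big(\frac r\rho\Big)^\sigma,\Big(\frac r\rho\Big)^\tau\Big\}\,\omega(\rho)\frac{d\rho}\rho+Cr^\tau\|u\|_U .$$

Now let $s>0$ and $k>s/w_-$. Consider the conditions
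$$\omega(r)\le Mr^s\qquad(0<r\le1),\tag{S}$$
$$\|\Delta_{hX_i}X_Iu\|_U^\circ\le M|h|\qquad(|h|\le1,\ \ w_i+w(I)=s).\tag{L}$$
Condition (L) is empty if $s\notin\Sigma$.

**Theorem 2.** *In (a)–(c), assume (S), put $K=M+\|u\|_U$, and let $|h|$ and $|a|$ be small.*

*(a) If $D\in\mathcal D_\mu$ with $0\le\mu<s$, then $\|Du\|_V\le CK$. If $Z\in\mathcal D_v$ is a vector field and $lv>s-\mu$, then*
$$\|\Delta_{hZ}^lDu\|_V\le CK|h|^{(s-\mu)/v}.$$

*(b) We have $\|\mathcal R_a^su\|_V\le CK|a|^s\log(1/|a|)$.*

*(c) If (L) holds, and in particular if $s\notin\Sigma$, then $\|\mathcal R_a^su\|_V\le CK|a|^s$.*

*(d) Conversely, suppose that $X_Iu\in L^p_{\rm loc}(U)$ for $w(I)<s$, and that $\|\mathcal R_a^su\|_V=O(|a|^s)$ for all admissible lists and all $V\Subset U$. Then (S) and (L) hold on every $V\Subset U$, for some $M$.*

For instance, suppose $u$ has regularity $s_i$ along $X_i$. Taking $w_i=1/s_i$ and $s=1$ in (a) shows that $u$ has regularity $(\sum_j1/s_{i_j})^{-1}$ along any bracket of $X_{i_1},\dots,X_{i_\ell}$. This is Hörmander's rule [7, §4] without the restriction $s_i\le1$.

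**Theorem 3.** *Let $\Omega=G$ be a homogeneous group with homogeneous norm $|\cdot|_G$. Let the $X_i$ and $Z_j$ be left-invariant and homogeneous of degrees $w_i$ and $v_j$. If $p<\infty$, let $u\in L^p(G)$. If $p=\infty$, let $u$ be continuous with $u(x)=O(1+|x|_G^s)$. If (S) and (L) hold with $U=G$ for all $r>0$ and all $h$, then*
$$\|\mathcal R^s_au\|_G\le CM|a|^s\qquad\text{for all }a.$$
*Conversely, this estimate for all such lists implies (S), (L) and, for $p=\infty$, the growth condition.*

### Kolmogorov operators

Split $x\in\mathbb R^d$ into blocks $x^{[0]},x^{[1]},\dots$ of sizes $d_0\ge d_1\ge\cdots$. Let
$$Y=\partial_t+\langle b(t,x),\nabla_x\rangle$$
with $b$ smooth on an open set $\Omega\subset\mathbb R^{1+d}$. For $l\ge1$, assume that $b^{[l]}$ does not depend on $x^{[0]},\dots,x^{[l-2]}$, and that $\partial b^{[l]}/\partial x^{[l-1]}$ has rank $d_l$. For $b=Bx$ this is the usual block form of $B$, with no homogeneity assumption.

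The generators are $\partial_{x_1},\dots,\partial_{x_{d_0}}$, of weight 1, and $Y$, of any weight $\vartheta>0$. Put $v_j=1+l\vartheta$ if $x_j$ lies in block $l$. For $\zeta=(t_0,x_0)$ and $z=(t,x)$, write $e^{(t-t_0)Y}\zeta=(t,\bar x)$ and set
$$\varrho=|t-t_0|^{1/\vartheta}+\sum_j|x_j-\bar x_j|^{1/v_j},\qquad P_su(\zeta,z)=\sum_{l\vartheta+\beta\cdot v<s}\frac{Y^l\partial_x^\beta u(\zeta)}{l!\,\beta!}(t-t_0)^l(x-\bar x)^\beta .$$

Call a continuous function $u$ **separately $C^s$** if the following holds for each generator $X$, of weight $w$. Write $s/w=l+\gamma$ with $l\in\mathbb N_0$ and $0<\gamma\le1$. Then $u$ is $l$ times differentiable along the integral curves of $X$, and its $l$-th derivative is $\gamma$-Hölder along them, uniformly on compact sets.

Call $s$ **mixed** if it is the weight of a word containing two different generators.

**Theorem 4.** *(i) Let $u$ be separately $C^s$. Then the derivatives in $P_su$ exist and are continuous. For $\zeta$ in a compact set and small $\varrho$,*
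$$|u(z)-P_su(\zeta,z)|\le\begin{cases}C\varrho^s&\text{if $s$ is not mixed},\\ C\varrho^s\log(1/\varrho)&\text{if $s$ is mixed}.\end{cases}$$

*(ii) Let $b=Bx$ and let $s$ be mixed. There is a compactly supported, separately $C^s$ function $u$ with $|u(z)-P_su(0,z)|\ge c\varrho^s\log(1/\varrho)$ along a sequence $z\to0$, where $c>0$.*

In the setting of (1) we have $\vartheta=2$, $s=n+\alpha$ and $\varrho=\|\zeta^{-1}\circ z\|_B$. The order $s$ is mixed exactly when $\alpha=1$ and either $n\ge2$, or $n=1$ and $d_0\ge2$. For $\alpha<1$, Theorem 2(a) with $l=1$ shows that every separately $C^{n+\alpha}$ function lies in $C^{n,\alpha}_{B,\rm loc}$.

For every $\alpha\le1$, the definition of $C_B^{n,\alpha}$ implies (S) and (L). Continuity and the growth condition are necessary for (1). Thus Theorems 2 and 3 give the estimate without logarithm for every function covered by [12].

## 3. A kernel on the free nilpotent group

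Let $\mathfrak f$ be the free nilpotent Lie algebra of step $\kappa$ on generators $E_1,\dots,E_m$. Complete them to a basis $E_1,\dots,E_{m'}$ of iterated brackets. Let $\ell_j$ and $w_j$ be the length and total weight of $E_j$. Identify $\mathfrak f$ with $\mathbb R^{m'}$ and give it the Baker–Campbell–Hausdorff product $\xi\cdot\eta$. The dilations $\delta_r\xi=(r^{w_j}\xi_j)_j$ are automorphisms with Jacobian $r^Q$, where $Q=\sum_j w_j$.

Let $L_j$ and $R_j$ be the left- and right-invariant fields corresponding to $E_j$. Say that an operator $D$ has degree $\mu$ if $D(f\circ\delta_r)=r^\mu(Df)\circ\delta_r$. We use these standard facts [6, Ch. 1]:

- $L_j$ and $R_j$ have polynomial coefficients, zero divergence and degree $w_j$.
- Every $L_i$ commutes with every $R_j$.
- Each $\partial_{\xi_j}$ is a combination of $L_1,\dots,L_{m'}$ with polynomial coefficients.

Words $I$ still use only the letters $1,\dots,m$. Let $\mathcal U$ be the universal enveloping algebra of $\mathfrak f$.

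The next lemma is an algebraic form of a theorem of Antonelli and Le Donne [1]. Our proof is the standard argument for integrable modules [8, Ch. 3].

**Lemma 5.** *There is $n_*$ such that $E_I\in\sum_{i=1}^mE_i^k\,\mathcal U$ whenever $|I|\ge n_*$.*

*Proof.* Consider the left module $\mathcal M=\mathcal U/\sum_{i\le m}\mathcal UE_i^k$, and let $e$ be the class of 1. Call an element of $\mathfrak f$ *good* if it acts locally nilpotently on $\mathcal M$.

For $i\le m$ and $D\in\mathcal U$,
$$E_i^nD=\sum_{l=0}^n\binom nl\big((\operatorname{ad}E_i)^lD\big)E_i^{n-l}.\tag{3}$$
The derivation $\operatorname{ad}E_i$ is nilpotent on $\mathfrak f$, hence locally nilpotent on $\mathcal U$. Since $E_i^ke=0$, (3) gives $E_i^nDe=0$ for large $n$. So $E_i$ is good, and $e^{tE_i}$ is a well-defined invertible operator on $\mathcal M$.

Let $F\in\mathfrak f$ be good. By (3), $e^{t\operatorname{ad}E_i}F$ acts as $e^{tE_i}Fe^{-tE_i}$, so it is good for every $t$. Differentiating at $t=0$ shows that the linear span of the good elements is invariant under each $\operatorname{ad}E_i$. This span contains the generators, so it equals $\mathfrak f$.

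Choose a basis $F_1,\dots,F_{m'}$ of good elements. By the Poincaré–Birkhoff–Witt theorem,
$$\mathcal M=\mathbb R[F_1]\cdots\mathbb R[F_{m'}]\,e.$$
Each $\mathbb R[F_j]$ takes finite-dimensional subspaces to finite-dimensional subspaces. Hence $\dim\mathcal M<\infty$.

The module $\mathcal M$ is graded by word length, so all sufficiently long words lie in $\sum_i\mathcal UE_i^k$. Finally, apply the anti-automorphism of $\mathcal U$ that equals $-\mathrm{id}$ on $\mathfrak f$. ∎

**Lemma 6.** *There are $\phi,\psi_1,\dots,\psi_m\in C_c^\infty(\mathbb R^{m'})$ such that $\int\phi=1$ and*
$$\psi:=\phi-2^{-Q}\phi\circ\delta_{1/2}=\sum_{i=1}^mL_i^k\psi_i .$$

*Proof.* Fix an integer $\nu\ge n_*w_+/w_-$. Choose $\chi\in C_c^\infty(\mathbb R)$ with integral 1 and vanishing moments of orders $1,\dots,\nu-1$. Put $\phi(\xi)=\prod_j\chi(\xi_j)$.

The function $\chi(t)-2^{-w_j}\chi(2^{-w_j}t)$ has vanishing moments of orders $0,\dots,\nu-1$. It is therefore the $\nu$-th derivative of a test function. Replacing one factor of the product at a time gives
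$$\psi=\sum_{j=1}^{m'}\partial_{\xi_j}^\nu\eta_j,\qquad\eta_j\in C_c^\infty .$$

Express $\partial_{\xi_j}$ through $L_1,\dots,L_{m'}$, expand these as brackets of $L_1,\dots,L_m$, and commute all polynomial coefficients to the right. This writes $\partial_{\xi_j}^\nu$ as a finite linear combination of operators $f\mapsto L_I(\xi^\beta f)$.

Such an operator has degree $w(I)-\beta\cdot w$, whereas $\partial_{\xi_j}^\nu$ has degree $\nu w_j$. Nonzero operators of distinct degrees are linearly independent, so we may discard the terms of all other degrees. The remaining terms have $w(I)\ge\nu w_j\ge\nu w_-$, and hence $|I|\ge n_*$. By Lemma 5, each such $L_I$ has the form $\sum_iL_i^kD_i$ with differential operators $D_i$. ∎

## 4. Decomposition into smooth pieces

We repeatedly use two elementary facts. First, let $\Phi$ be the flow of a combination of finitely many fixed smooth fields, with time-dependent coefficients bounded in $L^1$. If its trajectories from $V$ stay in $W\Subset\Omega$, then Liouville's formula for the Jacobian gives
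$$\|f\circ\Phi\|_V\le C\|f\|_W.\tag{4}$$
Second, for smooth $f$,
$$\Delta_{hZ}^lf=h^l\int_{[0,1]^l}(Z^lf)\circ e^{h(t_1+\dots+t_l)Z}\,dt.\tag{5}$$

**Proposition 7.** *Given $A>0$ and $V\Subset U$, there is $r_0\in(0,\frac12]$ with the following property. Put $r_j=2^{-j}r_0$. Every $u\in L^p(U)$ can be written as $u=\sum_{j\ge0}u_j$ in $L^p(V)$, with $u_j\in C^\infty(V)$ and*
$$\|X_Iu_j\|_V\le C_I\,r_j^{-w(I)}\big(\omega(r_j)+r_j^A\|u\|_U\big)\qquad\text{for every word }I.\tag{6}$$

*Proof.* Choose $\kappa_0$ so that brackets of length at most $\kappa_0$ span $\mathbb R^N$ on $\overline U$. Use Section 3 with a step $\kappa$ such that
$$\kappa w_-\ge A+\kappa_0w_+.\tag{7}$$
Fix a closed ball $\mathbb B$ containing the supports of the functions in Lemma 6.

**Step 1: an approximate action.** Let $X_\xi$ be obtained from $\sum_j\xi_jE_j$ by replacing each generator $E_i$ with $X_i$. For $x$ near $\overline U$ and small $\xi$, put $\Psi(x,\xi)=e^{X_\xi}x$. Assign length $\ell_j$ to the variables $\xi_j$ and $\eta_j$, and add lengths in monomials.

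For smooth $f$, the Taylor series in $(\xi,\eta)$ at the origin of
$$f(\Psi(\Psi(x,\xi),\eta))\quad\text{and}\quad f(\Psi(x,\xi\cdot\eta))$$
are the formal series $(e^{X_\xi}e^{X_\eta}f)(x)$ and $(e^{X_{\xi\cdot\eta}}f)(x)$. By the formal Baker–Campbell–Hausdorff formula, $X_{\xi\cdot\eta}$ is obtained from $\log(e^{X_\xi}e^{X_\eta})$ by deleting the monomials of length greater than $\kappa$. Hence the Taylor series of
$$\Psi(\Psi(x,\xi),\eta)-\Psi(x,\xi\cdot\eta)\tag{8}$$
contains only monomials of length greater than $\kappa$.

Call a smooth function $g(x,\xi)$ *flat* if its Taylor series at $\xi=0$ contains only monomials of length at least $\kappa$. Flat functions form an ideal. By Taylor's theorem, each is a finite sum of such monomials times smooth functions. Since $w_j\ge\ell_jw_-$, the function $g(x,\delta_r\xi)$ and all its derivatives are $O(r^{\kappa w_-})$ on $U\times\mathbb B$.

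For $i\le m$, differentiate (8) in $\eta_i$ at $\eta=0$, and separately in $\xi_i$ at $\xi=0$. We find that
$$X_i(\Psi)-L_i\Psi\qquad\text{and}\qquad X_i^x\Psi-R_i\Psi\tag{9}$$
are flat. Here $X_i(\Psi)$ is the value of the field at $\Psi$, while $X_i^x$ differentiates in $x$.

Let $\mathcal J$ be the matrix with columns $\partial_{\xi_j}\Psi$, $\ell_j\le\kappa_0$. It has rank $N$ on $\overline U\times\{0\}$. Near that set it has the smooth right inverse $\mathcal J^T(\mathcal J\mathcal J^T)^{-1}$. So both vectors in (9) are combinations of these columns with flat coefficients.

Call a family of smooth functions of $(x,\xi)$, indexed by small $r$, *negligible* if it is $O(r^A)$ on $U\times\mathbb B$ together with each of its derivatives. For $F(x,\xi)=f(\Psi(x,\delta_r\xi))$, the chain rule gives
$$
\begin{aligned}
r^{w_i}(X_if)(\Psi(x,\delta_r\xi))&=L_iF+\sum_jb_{ij}\partial_{\xi_j}F,\\
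r^{w_i}X_i^xF&=R_iF+\sum_jb'_{ij}\partial_{\xi_j}F.
\end{aligned}\tag{10}
$$
The coefficients $b_{ij}$ and $b'_{ij}$ have the form $r^{w_i-w_j}g(x,\delta_r\xi)$, with $g$ flat and $w_j\le\kappa_0w_+$. By (7) they are negligible.

**Step 2: averaging operators.** Choose $V\Subset V_1\Subset V_2\Subset U$. Take $r_0$ so small that, for $r\le r_0$ and $\xi\in\mathbb B$:

- Step 1 applies;
- the flow of $X_{\delta_r\xi}$ keeps $V$ inside $V_1$ up to time 1;
- $e^{tX_i}V_1\subset V_2$ for $|t|\le kr^{w_i}$.

For smooth $\theta(x,\xi)$ supported in $\xi\in\mathbb B$, define
$$T_r[\theta]f(x)=\int f(\Psi(x,\delta_r\xi))\,\theta(x,\xi)\,d\xi .$$
By (4) and Minkowski's inequality,
$$\|T_r[\theta]f\|_V\le C\sup|\theta|\,\|f\|_{V_1}.\tag{11}$$
For smooth $f$, using (10) and integrating by parts in $\xi$ gives
$$
\begin{aligned}
r^{w_i}T_r[\theta]X_if&=T_r\Big[-L_i\theta-\sum_j\partial_{\xi_j}(b_{ij}\theta)\Big]f,\\
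r^{w_i}X_iT_r[\theta]f&=T_r\Big[-R_i\theta-\sum_j\partial_{\xi_j}(b'_{ij}\theta)+r^{w_i}X_i^x\theta\Big]f .
\end{aligned}
$$
Both operations on $\theta$ preserve negligibility. Iterating them, for a fixed $\eta=\eta(\xi)$ supported in $\mathbb B$, we obtain
$$r^{kw_i}T_r[\eta]X_i^kf=(-1)^kT_r[L_i^k\eta]f+T_r[\theta_r]f,\tag{12}$$
$$r^{w(I)}X_IT_r[\eta]f=(-1)^{|I|}T_r[R_I\eta]f+T_r[\theta'_r]f,\tag{13}$$
with $\theta_r$ and $\theta'_r$ negligible. By approximation in $L^p(V_2)$, (13) also holds for $f=u$, in the sense of distributions on $V$.

**Step 3: pure derivatives of kernels.** We claim that
$$\|T_r[L_i^k\eta]u\|_V\le C\big(\omega(r)+r^A\|u\|_U\big).\tag{14}$$
Let $f$ be smooth, put $h=r^{w_i}/k$, and define on $V_1$ the Steklov mean
$$g=\sum_{l=1}^k(-1)^{l+1}\binom kl\int_{[0,1]^k}f\circ e^{lh(t_1+\dots+t_k)X_i}\,dt .$$
By the binomial formula and (5),
$$f-g=(-1)^k\int_{[0,1]^k}\Delta^k_{h(t_1+\dots+t_k)X_i}f\,dt,\qquad X_i^kg=\sum_{l=1}^k(-1)^{l+1}\binom kl\frac{\Delta^k_{lhX_i}f}{(lh)^k}.$$
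Also $\|g\|_{V_1}\le C\|f\|_{V_2}$. Apply (11) to $f-g$ and (12) to $g$:
$$
\begin{aligned}
\|T_r[L_i^k\eta]f\|_V&\le C\big(\|f-g\|_{V_1}+r^{kw_i}\|X_i^kg\|_{V_1}+r^A\|g\|_{V_1}\big)\\
&\le C\sup_{|t|\le r^{w_i}}\|\Delta_{tX_i}^kf\|_{V_1}+Cr^A\|f\|_{V_2}.
\end{aligned}
$$
The first and last expressions are continuous in $f\in L^p(V_2)$. Letting $f\to u$ proves (14).

**Step 4: conclusion.** Put $S_r=T_r[\phi]$. As $r\to0$, we have $S_ru\to u$ in $L^p(V)$. This is clear for continuous $u$, and follows for $p<\infty$ by density and (11). Define
$$u_0=S_{r_0}u,\qquad u_j=S_{r_j}u-S_{2r_j}u=T_{r_j}[\psi]u\quad(j\ge1).$$
Left- and right-invariant fields commute, so Lemma 6 gives
$$R_I\psi=\sum_{i=1}^mL_i^k(R_I\psi_i).$$
Now (11), (13) and (14) give (6) for $j\ge1$. For $j=0$, (11) and (13) suffice, because $r_0$ is fixed.

Finally, by Hörmander's condition, every Euclidean derivative is locally a combination of the $X_I$ with smooth coefficients. So (6) and Sobolev embedding show that $u_j$ is smooth. ∎

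## 5. Proofs of Theorems 1–3

Fix $V\Subset W\Subset W'\Subset U$, and let $v_+=\max_j v_j$.

**Lemma 8.** *For $s>0$, smooth $f$ and small $r=|a|$,*
$$\|\mathcal R_a^sf\|_V\le C\sum_{v(J)<s}r^{v(J)}\|Z_Jf\|_W,\tag{15}$$
$$\|\mathcal R_a^sf\|_V\le C\sum_{s\le v(J)<s+v_+}r^{v(J)}\|Z_Jf\|_W.\tag{16}$$
*Estimate (15) holds whenever the derivatives on its right side belong to $L^p(W)$.*

*Proof.* Estimate (15) follows from (4) and $|c_J(a)|\le r^{v(J)}$. For (16), use
$$f\circ\Phi_a^t=f+\sum_j\int_0^ta_j(t')\,(Z_jf)\circ\Phi_a^{t'}\,dt'.$$
Start with $t=1$, and substitute the same identity for each integrand $Z_Jf$ with $v(J)<s$. The process terminates with
$$\mathcal R_a^sf=\sum_{v(J)-v_{j_1}<s\le v(J)}\ \int_{0<t_1<\dots<t_\ell<1}a_{j_1}(t_1)\cdots a_{j_\ell}(t_\ell)\,(Z_Jf)\circ\Phi_a^{t_1}\,dt .$$
Apply Minkowski's inequality and (4). ∎

Apply Proposition 7 on $W'$, and put $\varepsilon_j=\omega(r_j)+r_j^A\|u\|_U$. Since $r_j\le1$,
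$$\|Du_j\|_{W'}\le Cr_j^{-\mu}\varepsilon_j\qquad(D\in\mathcal D_\mu).\tag{17}$$

### Proof of Theorem 1

Take $A=\tau+1$. Since $\omega$ is nondecreasing, the hypothesis gives $\sum_j r_j^{-\sigma}\varepsilon_j<\infty$. Thus, for $D\in\mathcal D_\sigma$, the series $\sum_jDu_j$ converges in $L^p(W')$, and its sum is $Du$. For $p=\infty$ the convergence is uniform. Termwise differentiation along integral curves then shows that the $Z_Ju$ with $v(J)\le\sigma$ are classical derivatives.

Every $v(J)$ lies in $\Sigma$, so $v(J)<\tau$ means $v(J)\le\sigma$. Use (15) if $r_j\le r$, and (16) if $r_j>r$. Together with (17), this gives
$$\|\mathcal R_a^\tau u_j\|_V\le C\min\{(r/r_j)^\sigma,(r/r_j)^\tau\}\,\varepsilon_j .$$
Sum over $j$. The terms containing $\|u\|_U$ contribute at most $Cr^\tau\|u\|_U\sum_j r_j$. The term containing $\omega(r_j)$ is bounded by a constant times the part of the stated integral over $[r_j,2r_j]$. ∎

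### Proof of Theorem 2

Take $A=s$, so that $\varepsilon_j\le Kr_j^s$. For small $r$ put $g_r=\sum_{r_j\ge r}u_j$. Summing (17), for $D\in\mathcal D_\mu$ we obtain
$$
\begin{aligned}
\|D(u-g_r)\|_{W'}&\le CKr^{s-\mu}&&\text{if }\mu<s,\\
\|Dg_r\|_{W'}&\le CKr^{s-\mu}&&\text{if }\mu>s.
\end{aligned}\tag{18}
$$

**(a)** The bound on $Du$ follows by summing (17) over all $j$. With $r=|h|^{1/v}$, formulas (4), (5) and (18) give
$$\|\Delta_{hZ}^lDu\|_V\le C\|D(u-g_r)\|_W+C|h|^l\|Z^lDg_r\|_W\le CKr^{s-\mu}.$$

**(b)** Let $r=|a|$. Apply (15) to $u-g_r$ and (16) to $g_r$. By (18),
$$\|\mathcal R_a^su\|_V\le Cr^s\Big(K+\sum_{v(J)=s}\|Z_Jg_r\|_W\Big).\tag{19}$$
The sum defining $g_r$ has $O(\log(1/r))$ terms. By (17), each contributes at most $CK$ to the last norm.

**(c)** By (19), it suffices to show that $\|X_{I'}g_r\|_W\le CK$ whenever $w(I')\le s$. For $w(I')<s$ this follows by summing (17).

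For $w(I')=s$, write $X_{I'}=X_iX_I$, and put $f=X_Ig_r$ and $h=r^{w_i}=r^{s-w(I)}$. By (L) and (18),
$$\|\Delta_{hX_i}f\|_W\le Mh+C\|X_I(u-g_r)\|_{W'}\le CKh .$$
The operator $X_i^2X_I$ has weight $s+w_i$. So the one-dimensional Taylor formula and (18) give
$$\|\Delta_{hX_i}f-hX_if\|_W\le Ch^2\|X_i^2f\|_{W'}\le CKh .$$
Subtracting and dividing by $h$ yields $\|X_if\|_W\le CK$.

**(d)** By (4), it suffices to treat small $h$. Apply (2) to the list $(X_i)$. The function $t\mapsto u\circ e^{tX_i}$ differs by $O(|t|^{s/w_i})$ in $L^p(V)$ from a polynomial of degree less than $k$. Taking a $k$-th difference gives (S).

For (L), let $I=(i_1,\dots,i_\ell)$ with $w_i+w(I)=s$, and put $r=|h|^{1/w_i}$. On the box $|t_j|\le r^{w_{i_j}}$, expand
$$u\big(e^{t_\ell X_{i_\ell}}\cdots e^{t_1X_{i_1}}e^{hX_i}x\big)$$
by (2) in two ways: at $e^{hX_i}x$ with the list $(X_{i_1},\dots,X_{i_\ell})$, and at $x$ with the list $(X_i,X_{i_1},\dots,X_{i_\ell})$.

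The difference of the two expansions is an $L^p(V)$-valued polynomial in $t$ of bounded degree, and it is $O(r^s)$ on the box. Its coefficient of $t_1\cdots t_\ell$ is $\Delta_{hX_i}X_Iu$, because the monomial $ht_1\cdots t_\ell$ has weight $s$ and does not occur. Rescaling to the unit box and using Lagrange interpolation bounds this coefficient by $O(r^{s-w(I)})=O(|h|)$. ∎

### Proof of Theorem 3

All the flows involved are right translations, which preserve Haar measure. So (4) and Lemma 8 hold on $G$ with no smallness restriction.

In Section 4, take $\kappa$ at least the step of $G$. Then $\xi\mapsto X_\xi$ is a Lie algebra homomorphism, $\Psi(x,\xi)=x\exp X_\xi$, and (8) vanishes identically. Hence (12) and (13) hold for all $r>0$ with no error terms. Steps 3 and 4 give
$$\|X_I(S_ru-S_{2r}u)\|_G\le CMr^{s-w(I)}\qquad(r>0).\tag{20}$$
For $p=\infty$ these steps are pointwise estimates, so they apply to unbounded continuous $u$.

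Let $w(I)>s$. If $p<\infty$, (13) gives $\|X_IS_ru\|_G\le Cr^{-w(I)}\|u\|_G$. If $p=\infty$, (13) and the growth condition give $X_IS_ru=O(r^{s-w(I)})$ locally uniformly as $r\to\infty$. In both cases $X_IS_ru\to0$ as $r\to\infty$.

Put $g_r=S_ru$. Sum (20) over the dyadic scales below $r$ if $w(I)<s$, and over those from $r$ upward if $w(I)>s$. This gives (18) on $G$, for $D=X_I$, $\mu=w(I)$ and all $r>0$, with $M$ in place of $K$.

By homogeneity, each $Z_J$ is a constant linear combination of words of weight exactly $v(J)$. Therefore (19) and the argument for words of weight $s$ in (c) apply unchanged. They prove the estimate.

Conversely, the proof of (d) works at every scale and gives (S) and (L). For the growth condition, expand at the identity, using a homogeneous basis of the Lie algebra. Each $x$ is reached by a constant control with $|a|\le C|x|_G$. Hence $u(x)=O(1+|x|_G^s)$. ∎

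## 6. Proof of Theorem 4

**(i)** We first show that $\partial_{x_j}$ is a combination, with smooth coefficients, of brackets of weight at most $v_j$. This is clear in block 0. If $x_j$ lies in block $l-1$, then
$$[\partial_{x_j},Y]=\langle\partial_{x_j}b,\nabla_x\rangle$$
involves only derivatives in blocks $0,\dots,l$. The matrix $\partial b^{[l]}/\partial x^{[l-1]}$ has a smooth right inverse. So we can solve for the derivatives in block $l$, and the claim follows by induction. Thus Hörmander's condition holds, and $(Y,\partial_{x_1},\dots,\partial_{x_d})$ is an admissible list.

For this list and the times $(t-t_0,x-\bar x)$, formula (2) equals $u(z)-P_su(\zeta,z)$. Moreover $|a|\le\varrho\le(d+1)|a|$.

By the one-dimensional Taylor theorem, a separately $C^s$ function satisfies (S) on every $U\Subset\Omega$. If $s$ is not mixed, every word of weight $s$ is a pure power $X_i^{l+1}$. Condition (L) then says that $X_i^lu$ is Lipschitz along $X_i$, which is part of the hypothesis. Apply Theorem 1 and Theorem 2(b), (c).

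**(ii)** Write $s=n_0\vartheta+n_1+\dots+n_{d_0}$, with at least two of the integers $n_i\ge0$ nonzero. In this proof, let
$$P=t^{n_0}x_1^{n_1}\cdots x_{d_0}^{n_{d_0}},\qquad\delta_\lambda(t,x)=(\lambda^\vartheta t,\lambda^{v_1}x_1,\dots,\lambda^{v_d}x_d).$$
Take a test function $\chi\ge0$ equal to 1 on $[-1,1]^{1+d}$, and put
$$f=P\chi,\qquad f_j=2^{-js}f\circ\delta_{2^j}=P\cdot(\chi\circ\delta_{2^j}),\qquad u=\sum_{j\ge0}f_j .$$
The function $u$ is continuous and compactly supported.

For a generator $X$ of weight $w$,
$$X^lf_j=2^{j(lw-s)}\,(X_{(j)}^lf)\circ\delta_{2^j}.\tag{21}$$
Here $X_{(j)}=X$ if $X=\partial_{x_i}$, and $Y_{(j)}$ is obtained from $Y$ by replacing each entry $B_{ii'}$ with $2^{j(v_i-v_{i'}-\vartheta)}B_{ii'}$. By the block structure, this matrix equals $B_\infty+O(2^{-j\vartheta})$, where $B_\infty$ keeps only the subdiagonal blocks of $B$. Denote the limiting fields by $X_{(\infty)}$. In particular, $\|X^lf_j\|_\infty\le C_l2^{j(lw-s)}$.

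We check that $u$ is separately $C^s$. Write $s/w=l+\gamma$ with $0<\gamma\le1$. The series may be differentiated $l$ times along $X$. If $\gamma<1$, then
$$|\Delta_{hX}X^lu|\le C\sum_j\min\big\{2^{-jw\gamma},\,|h|2^{jw(1-\gamma)}\big\}\le C|h|^\gamma .$$

Suppose $\gamma=1$. The first block row of $B_\infty$ vanishes, so $Y_{(\infty)}$ acts as $\partial_t$ on functions of $(t,x^{[0]})$. Since $P$ involves at least two variables, its degree in the variable corresponding to $X$ is less than $s/w=l+1$. Hence $X_{(\infty)}^{l+1}P=0$.

It follows that $X_{(\infty)}^{l+1}f$ is supported in a compact set not containing 0. The dyadic dilates of this set have bounded overlap, so (21) gives
$$\sum_j|X^{l+1}f_j|\le C+C\sum_j2^{-j\vartheta}\le C'.$$
Thus $X^lu$ is Lipschitz along $X$, and $u$ is separately $C^s$.

If $\mu=l\vartheta+\beta\cdot v<s$, the same scaling gives $\|Y^l\partial_x^\beta f_j\|_\infty\le C2^{j(\mu-s)}$. So the coefficients of $P_su$ can be computed termwise. The integral curve of $Y$ through the origin is $t\mapsto(t,0)$, and therefore
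$$Y^l\partial_x^\beta f_j(0)=\partial_t^l\partial_x^\beta P(0)=0.$$
Hence $P_su(0,\cdot)=0$. At $z_J=\delta_{2^{-J}}(1,\dots,1)$, however, we have $\varrho=(d+1)2^{-J}$ and $u(z_J)\ge(J+1)2^{-Js}$. ∎
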